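# Glivenko's theorem for finite height without tabularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapirovsky translated the extension $L[h+1]$ of a pretransitive modal logic $L$ by a height axiom into $L$, assuming that $L[h]$ is $k$-tabular. We prove a form of this theorem that needs no assumption, and we give a necessary and sufficient condition for uniform translations to exist. The condition is strictly weaker than tabularity. Some condition is needed: there is a decidable, finitely axiomatized $L$ with $L[2]$ undecidable. For K4 and S4 we reduce the size of the translation by one exponential and prove a matching lower bound.

## 1. Introduction

A normal logic $L$ with finitely many modalities is *pretransitive* if, for some $m$, it proves $\Diamond^{m+1}p\to\bigvee_{i\le m}\Diamond^ip$, where $\Diamond$ is the disjunction of its diamonds. We put $\Diamond^*\varphi=\bigvee_{i\le m}\Diamond^i\varphi$ and $\Box^*=\neg\Diamond^*\neg$.

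A *base logic* is one of the following:

- a pretransitive modal logic (the *modal case*);
- an intermediate logic, with $\Box^*\varphi=\varphi$;
- a normal extension of the intuitionistic modal logic IS4, such as MIPC, with $\Box^*=\Box$.

Define
$$\delta(\psi,\beta)=\psi\vee\Box^*(\Box^*\psi\to\beta),\qquad B_0=\bot,\qquad B_{h+1}=\delta(p_{h+1},B_h),\qquad L[h]=L+B_h .$$
These are the usual height axioms, up to negating the variables in the modal case. A *$k$-formula* has its variables among $p_0,\dots,p_{k-1}$. A logic is *$k$-tabular* if it has finitely many inequivalent $k$-formulas, and *locally tabular* if this holds for all finite $k$.

### Previous results

Glivenko [G] translated classical logic into intuitionistic logic, and Matsumoto [Mt] translated $\mathrm{S5}=\mathrm{S4}[1]$ into S4. For every pretransitive $L$, we have $L[1]\vdash\varphi$ iff $L\vdash\Diamond^*\Box^*\varphi$ [KS, Sh]. Lávička and Přenosil [LP] obtained a general Glivenko theorem for semisimple companions, which covers height one for intuitionistic modal logics.

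For arbitrary height, the best result I know is the following.

> **Theorem** [Sh, Theorems 5 and 6]. Let $L$ be pretransitive and let $L[h]$ be $k$-tabular. For $i\le h$ there is a formula $\mathbf B_{i,k}$ defining the points of depth at most $i$ in the $k$-canonical model of $L$. For all $k$-formulas $\varphi$,
> $$L[h+1]\vdash\varphi\iff L\vdash\bigwedge_{i\le h}\big(\Box^*(\Box^*\varphi\to\mathbf B_{i,k})\to\mathbf B_{i,k}\big).\tag{1}$$

That paper also states an intuitionistic version. It asks for analogues for intuitionistic modal logics and for locally tabular intermediate logics of infinite height.

### New results

Write $\Gamma\vdash_L\varphi$ if $\varphi$ follows from $L\cup\Gamma$ by modus ponens and necessitation. Put
$$P_\beta(\varphi)=\Box^*(\Box^*\varphi\to\beta)\to\varphi .$$

**Theorem A (no tabularity assumption).** Let $L$ be a base logic, $h,k<\omega$, and $\Gamma\cup\{\varphi\}$ a set of $k$-formulas. Then
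$$\Gamma\vdash_{L[h+1]}\varphi\iff\Gamma\vdash_LP_\beta(\varphi)\text{ for some $k$-formula }\beta\in L[h].$$

Here $\beta$ may depend on $\Gamma$ and $\varphi$. To describe when it need not, define a *$k$-translation of $L'$ into $L$* to be any map $t$ from $k$-formulas to $k$-formulas such that
$$\Gamma\vdash_{L'}\varphi\iff\Gamma\vdash_Lt(\varphi)$$
for all sets $\Gamma\cup\{\varphi\}$ of $k$-formulas. No computability or particular shape is required. The map in (1) is a $k$-translation (Section 2).

Following Fine [F], call a point $x$ of a canonical model *non-eliminable* if some formula fails at $x$ and holds at all points strictly above $x$.

**Theorem B (exact criterion).** Let $L$ be a base logic and $h<\omega$. Consider these conditions, the third in the modal case only.

- $(a_k)$ There is a $k$-translation of $L[h+1]$ into $L$.
- $(b_k)$ $P_\beta$ is such a translation for some $k$-formula $\beta\in L[h]$.
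- $(c_k)$ There is a $k$-formula $\beta\in L[h]$ such that, in the $k$-canonical model of $L$, every non-eliminable point of depth greater than $h+1$ lies strictly below a point where $\beta$ fails.

Then $(a_{k+1})\Rightarrow(b_k)\Rightarrow(a_k)$ and $(b_k)\Leftrightarrow(c_k)$. Thus the conditions are equivalent when required for all $k$. If $L[h]$ is $k$-tabular, then $(b_k)$ holds. The converse fails for all $h,k\ge1$.

The next theorem shows that the hypothesis of [Sh] cannot be lowered by one level, even if we only translate theorems and allow any computable map.

**Theorem C (undecidability).** For every $h\ge0$ there is a finitely axiomatized pretransitive logic $L$ with five modalities such that:

1. $L$ has the finite model property and is decidable;
2. $L[h]$ is locally tabular;
3. the one-variable fragment of $L[h+2]$ is undecidable.

Call a pretransitive logic *extensible* if it is valid in its $k$-canonical frames and its class of Kripke frames, including the empty frame, is closed under *adding a root*. This means adding a point related by every relation to itself and to all old points. Examples are K4, S4, and the least logic $\mathrm{Tr}_m$ containing the pretransitivity axiom for a given $m\ge1$.

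Let $N(h,k)$ be the number of points of depth at most $h$ in the $k$-canonical model of $L$. Let $\|\varphi\|$ be the number of distinct subformulas of $\varphi$.

**Theorem D (converse and size).** Let $L$ be extensible and $h,k\ge1$.

1. Every $(k+2)$-translation $t$ of $L[h+2]$ into $L$ satisfies $\|t(p_{k+1})\|\ge N(h,k)-2$. In particular, if one exists, then $L[h]$ is $k$-tabular.
2. If $L$ is a unimodal extension of K4, there is a $k$-translation $P_\beta$ of $L[h+2]$ into $L$ with $\|\beta\|=O(N(h,k)^3)$.

Write $\exp_n$ for the $n$-fold iterate of $x\mapsto2^x$. For $L=\mathrm{K4}$ or S4 and fixed $n\ge3$, Theorem D shows that the optimal size overhead of a $k$-translation of $L[n]$ is $\exp_{n-1}(\Theta(k))$. The formulas constructed in [Sh] have size $\exp_n(\Omega(k))$.

**Earlier ideas used.** The operation $\delta$ is a modal form of Hosoi's $\Delta$ [H]. Iterated Peirce formulas go back to Nagata [N]. The shape of $P_\beta$ is that of the Peirce translation of Escardó and Oliva [EO]. The short proof of Theorem A adapts the usual Glivenko argument for nuclei, developed in general by Fellin and Schuster [FS].

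## 2. Preliminaries

In every base logic, $\Box^*$ satisfies the S4 laws, and $\varphi\vdash_L\Box^*\varphi$. The relation $\vdash_L$ is finitary, invariant under substitution, and admits replacement of equivalents. It has the deduction theorem
$$\Gamma,\psi\vdash_L\varphi\iff\Gamma\vdash_L\Box^*\psi\to\varphi .$$

In the modal case, let $X$ be the $k$-canonical model of $L$. Its points are the maximal $L$-consistent sets of $k$-formulas, so bisimilar points are equal. Let $\le$ be the reflexive transitive closure of the union of its relations. Write $x<y$, and say that $y$ is *strictly above* $x$, if $x\le y$ and $y\not\le x$. The *depth* $d(x)$ is the supremum of the numbers of points in chains $x<x'<\cdots$.

We use the following facts [Sh, Propositions 2, 5, 6 and 8].

- **(X1)** $x\le y$ iff $\{\gamma:\Box^*\gamma\in x\}\subseteq y$.
- **(X2)** If $\psi\in x$, there is $y\ge x$ containing $\psi$ such that no $y'>y$ contains $\psi$.
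- **(X3)** $d(x)\le h$ iff $x$ contains all $k$-variable instances of $B_h$. These points form the $k$-canonical model of $L[h]$, which is finite iff $L[h]$ is $k$-tabular.

Consequently, $\Gamma\vdash_L\varphi$ iff every point containing all $\Box^*\gamma$ with $\gamma\in\Gamma$ contains $\varphi$. The same holds for $L[h]$, using only points of depth at most $h$.

To see that (1) gives a $k$-translation, write its right-hand formula as $\tau(\varphi)$. The second half of the proof of [Sh, Theorem 6] shows that a point of depth at most $h+1$ containing $\tau(\varphi)$ contains $\varphi$. Hence $\tau(\varphi)\vdash_{L[h+1]}\varphi$. Conversely, if $\Gamma\vdash_{L[h+1]}\varphi$, then (1) gives $L\vdash\tau(\Box^*\gamma\to\varphi)$ for a finite conjunction $\gamma$ from $\Gamma$. Replacement gives $\Gamma\vdash_L\tau(\varphi)$.

## 3. Proofs of Theorems A and B

For any extension $M$ of a base logic $L$, put
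$$M^+=L+\{\delta(\psi,\beta):\beta\in M,\ \psi\text{ any formula}\}.$$
The displayed set of axioms is closed under substitution.

**Lemma 1.** $L[h]^+=L[h+1]$.

*Proof.* Clearly $B_{h+1}\in L[h]^+$. If $\beta\in L[h]$, then $L\vdash\Box^*\bigwedge_i\beta_i\to\beta$ for finitely many instances $\beta_i$ of $B_h$. Distributivity and the S4 laws give $L\vdash\bigwedge_i\delta(\psi,\beta_i)\to\delta(\psi,\beta)$. Each $\delta(\psi,\beta_i)$ is an instance of $B_{h+1}$. ∎

Theorem A is therefore the case $M=L[h]$ of the following.

**Proposition 2.** For a set $\Gamma\cup\{\varphi\}$ of $k$-formulas, $\Gamma\vdash_{M^+}\varphi$ iff $\Gamma\vdash_LP_\beta(\varphi)$ for some $k$-formula $\beta\in M$.

*Proof.* The formulas $\delta(\varphi,\beta)$ and $P_\beta(\varphi)$ together imply $\varphi$. This proves the direction from right to left.

Conversely, suppose $\Gamma,\delta_1,\dots,\delta_r\vdash_L\varphi$, where $\delta_i=\delta(\psi_i,\beta_i)$ and $\beta_i\in M$. Substituting $\bot$ for extra variables, we may assume that all these are $k$-formulas. Put $\beta=\bigwedge_i\beta_i$ and
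$$\Gamma_i=\Gamma\cup\{\Box^*\varphi\to\beta\}\cup\{\delta_1,\dots,\delta_i\}.$$
We have $\Gamma_r\vdash_L\varphi$.

Suppose $\Gamma_i\vdash_L\varphi$ with $i\ge1$. Since $\psi_i\vdash_L\delta_i$, we get $\Gamma_{i-1},\psi_i\vdash_L\varphi$, and hence $\Gamma_{i-1},\psi_i\vdash_L\beta_i$. The deduction theorem and necessitation give
$$\Gamma_{i-1}\vdash_L\Box^*(\Box^*\psi_i\to\beta_i).$$
Thus $\Gamma_{i-1}\vdash_L\delta_i$, and so $\Gamma_{i-1}\vdash_L\varphi$.

By descending induction, $\Gamma_0\vdash_L\varphi$. By the deduction theorem this says $\Gamma\vdash_LP_\beta(\varphi)$. ∎

### The equivalences in Theorem B

The implication $(b_k)\Rightarrow(a_k)$ is trivial. To prove $(b_k)$ for a given $\beta\in L[h]$, it suffices by Theorem A to show that $\Gamma\vdash_{L[h+1]}\varphi$ implies $\Gamma\vdash_LP_\beta(\varphi)$.

**$(a_{k+1})\Rightarrow(b_k)$.** Let $t$ be a $(k+1)$-translation and put $q=p_k$. Since $t(q)\vdash_Lt(q)$, we have $t(q)\vdash_{L[h+1]}q$. By Theorem A, $t(q)\vdash_LP_{\beta'}(q)$ for some $(k+1)$-formula $\beta'\in L[h]$.

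Let $\beta\in L[h]$ result from $\beta'$ by substituting $\top$ for $q$. Replacement and the deduction theorem give $L\vdash\Box^*q\to(\beta\leftrightarrow\beta')$. Hence $t(q)\vdash_LP_\beta(q)$.

Now suppose $\Gamma\vdash_{L[h+1]}\varphi$, where all formulas are $k$-formulas. Then $\Gamma,q\leftrightarrow\varphi\vdash_{L[h+1]}q$. These hypotheses therefore derive $t(q)$ in $L$, and hence $P_\beta(q)$. Substituting $\varphi$ for $q$ gives $\Gamma\vdash_LP_\beta(\varphi)$.

**$(b_k)\Rightarrow(c_k)$.** Let $\varphi$ fail at $x$ and hold strictly above $x$. Suppose $\beta$ also holds at all points strictly above $x$. We show $d(x)\le h+1$.

Any $y\ge x$ containing $\Box^*\varphi$ is strictly above $x$, so it contains $\beta$. Thus $P_\beta(\varphi)\notin x$. For $\Gamma=\{\gamma:\Box^*\gamma\in x\}$ we obtain $\Gamma\nvdash_LP_\beta(\varphi)$, and so $\Gamma\nvdash_{L[h+1]}\varphi$.

Hence some $y$ of depth at most $h+1$ contains $\Gamma$ and omits $\varphi$. By (X1), $x\le y$. By the choice of $\varphi$, also $y\le x$. So $d(x)=d(y)\le h+1$.

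**$(c_k)\Rightarrow(b_k)$.** Suppose $\Gamma\nvdash_LP_\beta(\varphi)$. Some point $w$ contains $\neg\varphi$, $\Box^*(\Box^*\varphi\to\beta)$, and all $\Box^*\gamma$ with $\gamma\in\Gamma$. By (X2), there is $x\ge w$ such that $\varphi$ fails at $x$ and holds strictly above $x$.

Every $y>x$ contains $\Box^*\varphi$, and hence $\beta$. Since $x$ is non-eliminable, $(c_k)$ gives $d(x)\le h+1$. Thus $\Gamma\nvdash_{L[h+1]}\varphi$. ∎

### Tabularity is sufficient

Call a $k$-formula $\beta\in M$ a *$k$-basis* of $M$ if $\beta\vdash_L\beta'$ for every $k$-formula $\beta'\in M$. For $M=L[h]$, it suffices that $\beta$ derive the $k$-variable instances of $B_h$.

**Proposition 3.** If $\beta$ is a $k$-basis of $M$, then $P_\beta$ is a $k$-translation of $M^+$ into $L$. Every $k$-tabular $M$ has a $k$-basis.

*Proof.* If $\beta\vdash_L\beta'$, then $P_{\beta'}(\varphi)\vdash_LP_\beta(\varphi)$ by the deduction theorem. The first claim now follows from Proposition 2.

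For the second, take a finite set $F$ of $k$-formulas that contains $\bot$ and the variables and represents every $M$-equivalence class. For each connective $\circ$ and tuple $\bar\chi$ from $F$, choose $\chi\in F$ such that $\circ(\bar\chi)\leftrightarrow\chi$ belongs to $M$. Call these equivalences a *table* for $F$.

Let $\beta$ be the conjunction of the table and $F\cap M$. By induction, every $k$-formula $\psi$ satisfies $\beta\vdash_L\psi\leftrightarrow\chi$ for some $\chi\in F$. If $\psi\in M$, then $\chi\in M$, so $\beta\vdash_L\psi$. ∎

Proposition 3 applies to extensions of IS4 and to locally tabular intermediate logics $M$ of infinite height. It thus provides analogues in both settings asked about in [Sh].

### Tabularity is not necessary

For a class $\mathcal C$ of transitive frames, let $L_{\mathcal C}$ be the logic of the product frames $G\times\omega\times\omega$ with $G\in\mathcal C$. Here $\Diamond_0$ moves along $G$, while $\Diamond_1$ and $\Diamond_2$ change the second and third coordinate arbitrarily. This logic is pretransitive, with $m=3$.

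If $\mathcal C$ contains a one-point frame, then no $L_{\mathcal C}[h]$ with $h\ge1$ is 1-tabular. Indeed, the resulting frame $\omega\times\omega$ has height one. Make $p$ true at $(i,j)$ iff $i<j$. The formulas
$$\eta_0=\top,\qquad\eta_{n+1}=\Diamond_1\big(p\wedge\Diamond_2(\neg p\wedge\eta_n)\big)$$
define the distinct sets $\{(i,j):j\ge n\}$.

**Example 4 (all heights).** Let $\mathcal C$ consist of the finite strict partial orders, let $L=L_{\mathcal C}$, and put $\beta_h=\Box_0^h\bot$. In the product frames, $\beta_h$ defines depth at most $h$. Hence $L\vdash\beta_h\to B_h$.

Also $L\vdash P_{\beta_h}(\beta_{h+1})$, since a point of depth greater than $h+1$ sees one of depth exactly $h+1$. Induction using Theorem A gives $\beta_h\in L[h]$. Thus $\beta_h$ is a $k$-basis of $L[h]$, and $(b_k)$ holds for all $h,k$. This completes the proof of Theorem B.

**Example 5 (S4.1).** Let $\mathcal C$ consist of the preorders in which every point sees a point that sees only itself. Let $L=L_{\mathcal C}$ and
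$$\beta=\bigwedge_{i<k}(\Diamond_0p_i\to\Box_0p_i).$$
The formula $\Diamond^*\Box^*\beta$ is valid, so $L\vdash P_\bot(\beta)$ and $\beta\in L[1]$.

If $\Box^*\beta$ holds at a point, then in the generated submodel the truth of $k$-formulas is independent of the first coordinate, by induction on formulas. All $k$-variable instances of $B_1$ therefore hold there. So $\beta$ is a $k$-basis of $L[1]$. This gives a translation of $L[2]$ into $L$ of linear size, although $L[1]$ is not 1-tabular.

**Corollary 6.** Let $L$ be pretransitive.

1. If $(a_k)$ holds for all $k$ and $L$ has the finite model property, then so does $L[h+1]$.
2. If $L$ is decidable and $L[h]$ is locally tabular, then $L[h+1]$ is decidable.

*Proof.* (1) Let $\varphi\notin L[h+1]$ be a $k$-formula and let $t$ be a $k$-translation. Refute $t(\varphi)$ in a model on a finite $L$-frame. Let $\Gamma$ be the set of $k$-formulas true everywhere in that model. Then $\Gamma\nvdash_Lt(\varphi)$, so $\Gamma\nvdash_{L[h+1]}\varphi$. The algebra of $k$-formulas modulo equivalence under $\Gamma$ in $L[h+1]$ is finite, validates $L[h+1]$, and refutes $\varphi$.

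(2) Given $k$, enumerate $L[h]$ until it contains a table for some finite set $F$ of $k$-formulas including $\bot$ and the variables. Conjoin this table with all instances of $B_h$ whose arguments lie in $F$. By replacement, the result is a $k$-basis. Apply Proposition 3. ∎

## 4. Proof of Theorem C

We use three functions $a,b,c$. One axiom imposes $c=ab$ on a certain region, and another imposes $c=ba$ on a second region. In models of $L$ the two requirements can be met on separate copies. The height axiom forces them onto the same points, which produces a grid.

Fix $h$. The modalities are $\Diamond,\Diamond_a,\Diamond_b,\Diamond_c,\Diamond_s$. Define variable-free formulas $z_0=\bot$ and $z_{j+1}=\Box\Box_sz_j$. Let $L$ be the normal logic with these axioms:

- **(A1)** $p\to\Diamond p$, $\ \Diamond\Diamond p\to\Diamond p$, and $\Diamond_up\to\Diamond p$ for $u=a,b,c,s$.
- **(A2)** $\Diamond_up\leftrightarrow\Box_up$ and $z_h\to(\Diamond_up\leftrightarrow p)$ for $u=a,b,c$.
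- **(A3)** $z_{h+2}$.
- **(A4)** $\neg z_h\to\Diamond\big(\neg z_h\wedge\Box(\Diamond_cp\leftrightarrow\Diamond_a\Diamond_bp)\big)$.
- **(A5)** $\Box_s(\Diamond_cp\leftrightarrow\Diamond_b\Diamond_ap)$, and $\Diamond_s\Diamond_up\to\Diamond_sp$ for $u=a,b$.

By (A1), $L$ is pretransitive and $\Box^*$ is equivalent to $\Box$.

In the $k$-canonical model $X$, the relation of $\Diamond$ is $\le$. By (A2), the relations of $a,b,c$ are total functions that fix every point containing $z_h$. We write them on the right, so $\Diamond_a\Diamond_b\psi\in x$ iff $\psi\in xab$. Let $S(x)$ be the set of $s$-successors of $x$, and put
$$U=\{x:\ z_h\in y\text{ for all }y>x\}.$$

**Lemma 7.**

1. $S(x)$ is closed under $a,b$, and $yc=yba$ for all $y\in S(x)$.
2. If $y\in S(x)$, then $x<y$.
3. If $z_j\notin x$, then $d(x)>j$.
4. $U$ is upward closed and contains all points of depth at most $h+1$. Every point omitting $z_h$ is below a point of $U$ omitting $z_h$.
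5. $xc=xab$ for all $x\in U$.

*Proof.* (1) follows directly from the instances of (A5).

(2) Each $z_j$ is upward persistent. By (A3) there is a least $j$ with $z_j\in x$, and $j\ge1$. Then $z_{j-1}$ belongs to $y$ but not to $x$. So $y\not\le x$.

(3) Use induction on $j$, the case $j=0$ being trivial. If $z_{j+1}\notin x$, there are $x'\ge x$ and $y\in S(x')$ with $z_j\notin y$. Then $x<y$ by (2), and $d(y)>j$.

(4) Upward closure is immediate. The other two claims follow from (3) and (X2), respectively.

(5) If $z_h\in x$, both sides equal $x$. Otherwise, for each $\psi$, (A4) gives $y\ge x$ omitting $z_h$ and containing $\Box(\Diamond_c\psi\leftrightarrow\Diamond_a\Diamond_b\psi)$. Since $x\in U$, we have $y\le x$. Hence $\psi\in xc$ iff $\psi\in xab$. ∎

### $L[h]$ is locally tabular

Points of depth at most $h$ contain $z_h$, so $a,b,c$ fix them. We show by induction on $j\le h$ that there are finitely many points of depth at most $j$.

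Define the *profile* of a point $x$ of depth $j$ to consist of the variables in $x$, the set $S(x)$, and the set $\{y:y>x\}$. Both sets consist of points of smaller depth, so there are finitely many profiles.

Relate two points of depth $j$ if they have the same profile and their clusters realize the same set of profiles. Together with the identity on points of smaller depth, this is a bisimulation. Related points are therefore equal, which proves finiteness. Now apply (X3).

### $L$ has the finite model property

Let $\varphi$ be an $L$-consistent $k$-formula, with boxes treated as abbreviations. Let $\Sigma$ be the least subformula-closed set that contains $\varphi$ and $z_{h+2}$, and that contains $\Diamond_a\Diamond_b\psi$ and $\Diamond_b\Diamond_a\psi$ whenever it contains $\Diamond_c\psi$. The added formulas have no new subformulas beginning with $\Diamond_c$, so $|\Sigma|=O(\|\varphi\|+h)$.

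The *type* of $x\in X$ is $\operatorname{tp}(x)=x\cap\Sigma$. For each realized type $\sigma$, fix a point $x_\sigma$ of that type. Use $0$, $1$ and the realized types as distinct indices, and put
$$D_0=X,\qquad D_1=U,\qquad D_\sigma=S(x_\sigma).$$
Every $D_i$ is closed under $a,b$. Let
$$W=\{(i,\operatorname{tp}(x)):\ i\text{ an index},\ x\in D_i\}.$$
For $w=(i,\sigma)\in W$, write $\operatorname{tp}(w)=\sigma$ and choose $\hat w\in D_i$ of type $\sigma$. Define
$$wa=(i,\operatorname{tp}(\hat wa)),\qquad wb=(i,\operatorname{tp}(\hat wb)),$$
$$wc=\begin{cases}(0,\operatorname{tp}(\hat wc))&i=0,\\ wab&i=1,\\ wba&\text{otherwise},\end{cases}\qquad
S'(w)=\begin{cases}\{(1,\operatorname{tp}(y)):y\in S(\hat w)\}&i=1,\\ \{(\sigma,\operatorname{tp}(y)):y\in S(x_\sigma)\}&i\ne1.\end{cases}$$
Interpret $\Diamond_s$ by $S'$. Interpret $\Diamond$ by the relation $(i,\sigma)\preceq(i',\sigma')$ defined by two conditions:

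- every formula of the form $\Diamond\psi$ in $\sigma'$ belongs to $\sigma$;
- if $i=1$, then $i'=1$.

Make a variable true at $w$ iff it belongs to $\operatorname{tp}(w)$.

**Claim.** For $\psi\in\Sigma$, we have $w\models\psi$ iff $\psi\in\operatorname{tp}(w)$.

First, for $u\in\{a,b,c\}$ and $\Diamond_u\psi\in\Sigma$,
$$\Diamond_u\psi\in\operatorname{tp}(w)\iff\psi\in\operatorname{tp}(wu).\tag{2}$$
This is immediate for $a,b$, and for $c$ at index $0$. At index $1$, Lemma 7(5) and the cases $a,b$ give
$$\Diamond_c\psi\in\hat w\iff\Diamond_a\Diamond_b\psi\in\hat w\iff\Diamond_b\psi\in\operatorname{tp}(wa)\iff\psi\in\operatorname{tp}(wab).$$
At the remaining indices, use Lemma 7(1) in the same way.

Now prove the claim by induction. The cases $a,b,c$ follow from (2). For $s$, the types occurring in $S'(w)$ are exactly those occurring in $S(x)$ for a point $x$ of the same type as $w$.

If $\Diamond\psi\in\operatorname{tp}(w)$, choose $y\ge\hat w$ containing $\psi$. A witness above $w$ is $(1,\operatorname{tp}(y))$ if $w$ has index $1$, and $(0,\operatorname{tp}(y))$ otherwise. Conversely, if $\Diamond\psi\in\Sigma$, $w\preceq v$ and $\psi\in\operatorname{tp}(v)$, then $\Diamond\psi$ belongs to $\operatorname{tp}(v)$, and hence to $\operatorname{tp}(w)$. This proves the claim.

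It remains to check that the frame validates the axioms. By the claim, each $z_j$ with $j\le h+2$ holds exactly at the points whose type contains it, under any valuation.

- **(A1).** The relation $\preceq$ is a preorder. It contains $a$, $b$, $S'$, and $c$ at index $0$, because these steps come from $\le$-steps in $X$ and preserve index $1$. It contains the other $c$-steps by transitivity.
- **(A2), (A3).** The relations $a,b,c$ are total functions and fix every point whose type contains $z_h$. Every type contains $z_{h+2}$.
- **(A4).** If $z_h\notin\operatorname{tp}(w)$, Lemma 7(4) gives $y\ge\hat w$ in $U$ omitting $z_h$. Then $w\preceq(1,\operatorname{tp}(y))$. Every $v$ above this point has index $1$, so $vc=vab$.
- **(A5).** If $w$ has index $1$, all points of $S'(w)$ satisfy $z_h$ by Lemma 7(2), so $a,b,c$ fix them. Otherwise $S'(w)$ is the set of all points with index $\operatorname{tp}(w)$. This set is closed under $a,b$, and $vc=vba$ on it.

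Thus $\varphi$ is satisfiable in an $L$-frame with at most $(2^{|\Sigma|}+2)2^{|\Sigma|}$ points. Since $L$ is finitely axiomatized, it is decidable.

### $L[h+2]$ is undecidable in one variable

By Berger's theorem [B], the following problem is undecidable. Given $H,V\subseteq\{1,\dots,n\}^2$, is there a tiling $f:\omega^2\to\{1,\dots,n\}$ whose horizontally and vertically adjacent pairs lie in $H$ and $V$, respectively?

Put $\ell=n+4$, $\mu=p\wedge\Diamond_ap$, and $e_r=\Diamond_a^{r+2}p$ for $1\le r\le n$. Let $\kappa$ be the conjunction of "exactly one $e_r$ holds" with
$$\Diamond_a^\ell\mu,\qquad\Diamond_b\mu,\qquad\bigvee_{(r,r')\in H}(e_r\wedge\Diamond_a^\ell e_{r'}),\qquad\bigvee_{(r,r')\in V}(e_r\wedge\Diamond_be_{r'}).$$
We show that $\theta=\Diamond_s\mu\wedge\Box_s(\mu\to\kappa)$ is $L[h+2]$-consistent iff a tiling exists.

Suppose $\theta\in x$ and $d(x)\le h+2$. By Lemma 7, $S(x)\subseteq U$, the set $S(x)$ is closed under $a,b$, and
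$$yab=yc=yba\qquad(y\in S(x)).$$
Choose $y\in S(x)$ containing $\mu$, and put $y_{ij}=ya^{\ell i}b^j$. Then $y_{ij}a^\ell=y_{i+1,j}$ and $y_{ij}b=y_{i,j+1}$. By induction, all $y_{ij}$ contain $\mu$ and $\kappa$. Assigning to $(i,j)$ the unique $r$ with $e_r\in y_{ij}$ gives a tiling.

Conversely, let $f$ be a tiling. Take a frame with levels $1,\dots,h+2$, where level $h+1$ is $\omega^2$ and all other levels are singletons. Define its relations as follows.

- $x\le y$ iff the level of $y$ is at most the level of $x$.
- The $s$-successors of a point of level $j$ are all points of level $j-1$. There are none if $j=1$.
- On $\omega^2$, the functions $a,b,c$ add $(1,0)$, $(0,1)$, $(1,1)$. Elsewhere they are the identity.

Then $z_j$ holds exactly on levels at most $j$, and $c=ab=ba$ everywhere. Hence the frame validates (A1)–(A5). Its height is $h+2$.

For $0\le r<\ell$, make $p$ true at $(\ell i+r,j)$ iff $r\in\{0,1,f(i,j)+2\}$. Within $\omega^2$, the formula $\mu$ holds exactly at the points $(\ell i,j)$. At such a point, $e_r$ holds iff $r=f(i,j)$. So $\theta$ holds at level $h+2$. This proves Theorem C. ∎

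For this $L$, no computable map $t$ satisfies $L[h+2]\vdash\varphi\iff L\vdash t(\varphi)$ for all one-variable $\varphi$, even if $t$ may introduce new variables. In particular, the $\beta$ of Theorem A cannot in general be chosen by a total computable function of $\varphi$. By Theorem B, there is no 2-translation of $L[h+2]$ into $L$, computable or not. Finally, $L[h+2]$ lacks the finite model property, since it is finitely axiomatized and undecidable.

## 5. Proof of Theorem D

### The lower bound

Put $r=p_k$ and $q=p_{k+1}$. Let $\Sigma$ be the set of subformulas of $t(q)$, and let $n=|\Sigma|+3$. Suppose for a contradiction that $N(h,k)\ge n$.

The $k$-canonical model has a point of depth exactly $h$. Indeed, the reflexive chain with $h$ points is an $L$-frame by extensibility. If $p_0$ alternates along it, its points have distinct theories, and the theory of its root has depth $h$.

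Choose distinct points $x_1,\dots,x_n$ of depth at most $h$, with $d(x_1)=h$. Choose $k$-formulas $\chi_i$ such that $\chi_i\in x_j$ iff $i=j$. Let $M_i$ be a copy of the submodel generated by $x_i$, with $r$ true only at $x_i$ and $q$ true everywhere.

Let $T_j$ be the set of members of $\Sigma$ true somewhere in $M_1\sqcup\dots\sqcup M_j$. These sets increase with $j$, so $T_j=T_{j+1}$ for some $j$ with $2\le j<n$. Build four models by adding roots:

| Model | New root | Added to | Variables true at the root |
|---|---|---|---|
| $Y$ | $y$ | $M_1\sqcup\dots\sqcup M_j$ | $q$ |
| $Y'$ | $y'$ | $Y\sqcup M_{j+1}$ | $q$ |
| $Z$ | $z$ | $Y$ | none |
| $Z'$ | $z'$ | $Y'$ | none |

All four are based on $L$-frames.

The points $y,y'$ agree on $\Sigma$, by induction on formulas. For the modal step, a diamond of $\psi$ holds at $y$ iff $\psi\in T_j$ or $y\models\psi$. It holds at $y'$ iff $\psi\in T_{j+1}$, $y\models\psi$, or $y'\models\psi$. So $Y$ and $Y'$ realize the same members of $\Sigma$, and a second induction shows that $z,z'$ agree on $\Sigma$.

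By the definition of $\delta$, if a point refutes $\psi$ and sees a point satisfying $\Box^*\psi\wedge\neg\beta$, then it refutes $\delta(\psi,\beta)$. We apply this twice, with $\psi_i=\neg\Diamond^*(r\wedge\chi_i)$.

By (X3), $x_1$ refutes an instance of $B_{h-1}$. The formula $\psi_2$ fails at $y$ and holds throughout $M_1$, so $y$ refutes an instance of $B_h$. The formula $\psi_{j+1}$ fails at $y'$ and holds throughout $Y$, so $y'$ refutes an instance $\beta$ of $B_{h+1}$.

It follows that $P_\beta(q)$ holds throughout $Z'$. Its conclusion holds everywhere except at $z'$, and its antecedent fails at $z'$ because $y'\models\Box^*q\wedge\neg\beta$.

By Theorem A, $P_\beta(q)\vdash_{L[h+2]}q$, so $P_\beta(q)\vdash_Lt(q)$. Thus $t(q)$ holds throughout $Z'$. Since $Y$ is a generated submodel of both $Z$ and $Z'$, and their roots agree on $\Sigma$, the formula $t(q)$ holds throughout $Z$.

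But the frame of $Z$ has height $h+2$, and $t(q)\vdash_{L[h+2]}q$. Hence $z\models q$, a contradiction. ∎

**Corollary 8.** An extensible logic $L$ has $k$-translations of $L[n]$ into $L$ for all $n\ge1$ and all $k$ iff every $L[h]$ is locally tabular.

*Proof.* Combine Theorems B and D(1). ∎

For example, the unimodal logics $\mathrm{Tr}_m[h]$ with $m\ge2$ and $h\ge1$ are not 1-tabular ([Mk]; see [Sh, Section 2]). So for $m\ge2$ and $n\ge3$ there is no 3-translation of $\mathrm{Tr}_m[n]$ into $\mathrm{Tr}_m$.

### The upper bound

Let $Y$ now be the set of points of depth at most $h$ in $X$, and put $N=|Y|$. This number is finite by Segerberg's theorem that transitive logics of finite height are locally tabular [Se]. Reflexive singletons show that $N\ge2^k$.

For $y\in Y$, let $\alpha_0(y)$ be the conjunction of the literals in $y$, and put
$$\alpha_{i+1}(y)=\alpha_i(y)\wedge\bigwedge_{v\in Y}\pm\Diamond\alpha_i(v),$$
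with each sign chosen to make the conjunct true at $y$. These formulas define the successive partitions in the bisimulation refinement of $Y$. The refinement stabilizes within $N$ steps, and bisimilar points are equal. So $\alpha(y)=\alpha_N(y)$ defines $y$ within $Y$. Together these formulas have $O(N^3)$ subformulas.

With the same sign convention, form the Jankov–Fine formula
$$\gamma=\Box^*\Big(\bigvee_{y\in Y}\alpha(y)\ \wedge\bigwedge_{y,v\in Y}\big(\alpha(y)\to\pm\Diamond\alpha(v)\big)\Big).$$
As in [Sh, Theorem 5], the relation $\{(x,y):\alpha(y)\wedge\gamma\in x\}$ is a bisimulation containing the identity on $Y$. Hence $\chi_y=\alpha(y)\wedge\gamma$ defines $y$ in all of $X$, and $\gamma$ defines $Y$.

We now define the next layer without listing its points. Let $\pi$ range over the $2^k$ complete conjunctions of literals, and put
$$\Theta=\{\Diamond\chi_y:y\in Y\}\cup\{\Diamond(\neg\gamma\wedge\pi),\ \Diamond^*(\neg\gamma\wedge\pi):\pi\},\qquad
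\beta=\bigwedge_{\vartheta\in\Theta}\big(\vartheta\to\Box^*(\gamma\vee\vartheta)\big).$$
Then $\|\beta\|=O(N^3+k2^k)=O(N^3)$.

We claim that $\beta\in x$ iff $d(x)\le h+1$. Both sides hold for $x\in Y$. For $x\notin Y$, put $E=\{v:v\ge x\}\setminus Y$. By transitivity, every $\vartheta\in\Theta$ is downward persistent. So $\beta\in x$ iff all points of $E$ agree on $\Theta$.

If $d(x)=h+1$, then $E$ is a cluster, so its points agree on $\Theta$.

Conversely, suppose they agree. The relation "contains the same variables" on $E$, together with the identity on $Y$, is a bisimulation: the formulas $\Diamond\chi_y$ match successors in $Y$, and the formulas $\Diamond(\neg\gamma\wedge\pi)$ match successors in $E$. So points of $E$ are determined by their variables.

Take the $\pi$ true at $x$. Every $v\in E$ contains $\Diamond^*(\neg\gamma\wedge\pi)$, and the only possible witness is $x$. Thus $v\le x$. So $E$ is a cluster and $d(x)=h+1$.

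By the claim and (X3), $\beta$ is a $k$-basis of $L[h+1]$. Proposition 3 completes the proof of Theorem D. ∎

### The size for K4 and S4

It remains to estimate $N(h,k)$, by the standard count of canonical points. A point of depth $j+1$ is determined by its variables, its reflexivity, the valuations occurring in its cluster, and its successors of smaller depth. Hence
$$N(j+1,k)\le N(j,k)+2^{\,k+1+2^k+N(j,k)}.$$

Let $c_j$ be the number of clusters of depth exactly $j$. Each nonempty set of valuations gives a final cluster, so $c_1\ge2^{2^k}-1$. Adding a root to the submodel generated by any two or more clusters of depth $j$ gives $c_{j+1}\ge2^{c_j}-c_j-1$. For fixed $h\ge1$, these bounds yield
$$N(h,k)=\exp_{h+1}(\Theta(k)).$$

Fix $n\ge3$ and apply Theorem D with $h=n-2$. Some $k$-translation of $L[n]$ satisfies $\|t(\varphi)\|\le\|\varphi\|+\exp_{n-1}(O(k))$. Every $k$-translation satisfies $\|t(p_{k-1})\|\ge\exp_{n-1}(\Omega(k))$. By comparison, the formula $\mathbf B_{n-1,k}$ constructed in [Sh] has a separate disjunct for each of $N(n-1,k)=\exp_n(\Theta(k))$ points.

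## References

- [B] R. Berger, *The undecidability of the domino problem*, Mem. Amer. Math. Soc. 66 (1966).
- [EO] M. Escardó and P. Oliva, *The Peirce translation*, Ann. Pure Appl. Logic 163 (2012).
- [FS] G. Fellin and P. Schuster, *A general Glivenko–Gödel theorem for nuclei*, arXiv:2112.14049.
- [F] K. Fine, *Logics containing K4. Part II*, J. Symbolic Logic 50 (1985).
- [G] V. Glivenko, *Sur quelques points de la logique de M. Brouwer*, Bull. Cl. Sci. Acad. Roy. Belgique 15 (1929).
- [H] T. Hosoi, *On intermediate logics I, II*, J. Fac. Sci. Univ. Tokyo, Sect. I, 14 (1967) and 16 (1969).
- [KS] A. Kudinov and I. Shapirovsky, *Partitioning Kripke frames of finite height*, Izv. Math. 81 (2017).
- [LP] T. Lávička and A. Přenosil, *Semisimplicity, Glivenko theorems, and the excluded middle*, arXiv:2101.03528.
- [Mk] D. Makinson, *Non-equivalent formulae in one variable in a strong omnitemporal modal logic*, Z. Math. Logik Grundlag. Math. 27 (1981).
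- [Mt] K. Matsumoto, *Reduction theorem in Lewis' sentential calculi*, Math. Japonicae 3 (1955).
- [N] S. Nagata, *A series of successive modifications of Peirce's rule*, Proc. Japan Acad. 42 (1966).
- [Se] K. Segerberg, *An Essay in Classical Modal Logic*, Uppsala, 1971.
- [Sh] I. Shapirovsky, *Glivenko's theorem, finite height, and local tabularity*, arXiv:1806.06899. Numbering refers to the arXiv version.
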